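\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}

\title{Direct images of pluricanonical bundles\\ on rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a morphism from a smooth complex projective variety $X$ to a rational homogeneous space $Y=G/P$. We prove that $f_*\omega_{X/Y}^{\otimes m}$ is globally generated for all $m\geq1$. This gives the optimal twist in the relative Fujita problem of Popa and Schnell over $Y$. For $m\geq2$, we show that these sheaves all come from one quotient $G/Q$, on which they stay globally generated after twisting by the inverse of the minimal ample line bundle. Both results extend to klt pairs.
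\end{abstract}

\section*{Introduction}

This paper deals with the sheaves $f_*\omega_{X/Y}^{\otimes m}$, where $f$ is a morphism from a complex projective variety $X$ to a rational homogeneous space $Y=G/P$. For a fibration over any smooth projective base, these sheaves are weakly positive by a theorem of E.~Viehweg \cite{Vie83}. M.~Popa and C.~Schnell \cite{PS14} raised the effective problem of finding which twists of $f_*\omega_X^{\otimes m}$ are globally generated. They proved that $H^{m(\dim Y+1)}$ works when $H$ is ample and globally generated, which is optimal for projective spaces.

We find the optimal twist for every $G/P$, as part of a structure theorem. For a parabolic subgroup $Q\supset P$, let $p_Q:Y\to G/Q$ be the projection and let $L_Q$ be the minimal ample line bundle on $G/Q$, that is, the product of the fundamental line bundles. We say that a coherent sheaf on $Y$ is \emph{of type $Q$} if it has the form
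$$p_Q^*(\cG\otimes L_Q)\quad\text{with $\cG$ globally generated on $G/Q$.}$$
Such a sheaf is globally generated. The sheaves of type $G$ are the free ones. We write $K_{X/Y}=K_X-f^*K_Y$, and we never assume that $f$ is surjective.

\begin{theo}\label{main}
Let $(X,\Delta)$ be a projective log canonical pair, with $X$ irreducible, and let $f:X\to Y=G/P$ be a morphism. For $m\geq1$ such that $m(K_X+\Delta)$ is Cartier, set $\cF_m=f_*\cO_X(m(K_{X/Y}+\Delta))$.

{\rm (i)} The sheaf $\cF_m$ is globally generated.

{\rm (ii)} If $(X,\Delta)$ is klt, then $\cF_m=\bigoplus_{Q\supset P}\cF_{m,Q}$ with $\cF_{m,Q}$ of type $Q$.

{\rm (iii)} If $(X,\Delta)$ is klt, there is a single parabolic subgroup $Q\supset P$ such that $\cF_m$ is of type $Q$ for all $m\geq2$.
\end{theo}

\begin{rema}
(i) The twist is optimal. For a line bundle $H$ on $Y$, the sheaves $f_*\omega_X^{\otimes m}\otimes H$ are globally generated for all smooth $X$ and all $f$ if and only if $H\otimes\omega_Y^{\otimes m}$ is nef. The case $X=Y$ shows that this condition is necessary.

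(ii) For the double covering branched along a smooth member of $|2L_P|$, we have $\cF_m=L_P^m\oplus L_P^{m-1}$. Thus part (iii) fails for $m=1$, and $L_Q$ cannot be replaced by a more positive line bundle.
\end{rema}

When $Y$ has Picard number one and index $c_1(Y)$, we obtain that $f_*\omega_X^{\otimes m}(l)$ is globally generated for $l\geq mc_1(Y)$. For $m\geq2$, either $\cF_m$ is free or $\cF_m(-1)$ is globally generated. Table 1 compares the two bounds on $l$ in a few cases.

$$
\begin{array}{ccccc}
\hline
\text{Variety}&\text{Dimension}&\text{Index}&\text{Bound of \cite{PS14}}&\text{Optimal bound}\\
\hline
\p^n&n&n+1&(n+1)m&(n+1)m\\
\text{Quadric}&n\geq3&n&(n+1)m&nm\\
\mathbb G(k,n)&k(n-k)&n&(k(n-k)+1)m&nm\\
E_6/P_1&16&12&17m&12m\\
E_7/P_7&27&18&28m&18m\\
E_8/P_8&57&29&58m&29m\\
\hline
\end{array}
$$
\begin{center}Table 1. Bounds for the global generation of $f_*\omega_X^{\otimes m}(l)$.\end{center}

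The proof goes through the following statement on canonical bundles.

\begin{theo}\label{canonical}
Let $X$ be smooth and projective, let $f:X\to Y=G/P$ be a morphism and let $j\geq0$. Every indecomposable direct summand of $R^jf_*\omega_{X/Y}$ is of type $Q$ for some $Q\supset P$.
\end{theo}

\begin{rema}
(i) Over abelian varieties, the analogue of Theorem \ref{canonical} is the decomposition of J.~A.~Chen and Z.~Jiang \cite{CJ18}, extended in \cite{PPS17}. The analogue of Theorem \ref{main}(ii) and (iii) is due to L.~Lombardi, M.~Popa and C.~Schnell \cite{LPS20}, and to Z.~Jiang and F.~Meng for klt pairs \cite{Jia20,Men21}.

(ii) Over $G/P$, the most studied case is that of $f_*\omega_{X/Y}$ for a finite covering. It was treated by R.~Lazarsfeld \cite{Laz80} for projective spaces, and by L.~Manivel and M.~Kim \cite{Man97,KM99} for several other spaces. The conjectures of O.~Debarre and of Kim--Manivel on the ampleness and $k$-ampleness of its non-trivial summand are proved in the recent preprint \cite{Pre26}. We claim no novelty in this case.

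(iii) D.~Davis and K.~Vilonen \cite[Theorem 1.6]{DV23} proved a general global generation theorem for Hodge filtrations on flag varieties. Theorem \ref{canonical} is closely related to their result at singular weights. We give a short independent proof, since we only need the lowest piece of the filtration. The main new result of this paper is Theorem \ref{main} for $m\geq2$.
\end{rema}

The paper is organised as follows. In Section \ref{reduction}, we express global sections on $G/B$ through a tower of $\p^1$-bundles, and we recall some facts on Hodge modules. In Section \ref{sect-can}, we follow a Hodge module through this tower with the intertwining functors of A.~Beilinson and J.~Bernstein \cite{BB83}. At each step the obstruction to global generation is an $H^1$ which comes from a smaller flag variety, and this yields Theorem \ref{canonical}. In Section \ref{sect-pluri}, we prove Theorem \ref{main}, using the minimal twist argument of \cite{PS14} and the reduction to $m=1$ of \cite{LPS20}. Section \ref{sect-app} contains some applications.

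\section{Reduction to $\p^1$-bundles}\label{reduction}

\subsection{Sheaves coming from a smaller flag variety}

We take $G$ semisimple and simply connected, and we fix a Borel subgroup $B\subset P$. For a parabolic subgroup $Q\supset B$, let $\Sigma(Q)$ be the set of simple roots outside the root system of its Levi factor. Each $\alpha\in\Sigma(Q)$ defines a globally generated fundamental line bundle $L_\alpha$ on $G/Q$, and $L_Q=\bigotimes_{\alpha\in\Sigma(Q)}L_\alpha$. We use the same symbols for the pull-backs of these bundles to other flag varieties and for their divisor classes.

Set $\cB=G/B$ and $L=L_B$. For a simple root $\alpha$, let $P_\alpha$ be the corresponding minimal parabolic subgroup and let $p_\alpha:\cB\to G/P_\alpha$ be the projection. This is a $\p^1$-bundle. The bundle $L_\alpha$ has degree one on its fibres, while $L_\beta$ comes from $G/P_\alpha$ for $\beta\neq\alpha$. We call a coherent sheaf on $\cB$ \emph{$\alpha$-constant} if it is the pull-back of a coherent sheaf on $G/P_\alpha$.

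A projection $p$ between two flag varieties is Zariski locally trivial with connected projective fibres. Hence $p_*p^*\cG=\cG$, and $p^*$ is fully faithful. It follows that a direct summand of a pull-back is a pull-back. It also follows that $\cG$ is indecomposable, or globally generated, if and only if $p^*\cG$ is. Finally, recall that the Krull--Schmidt theorem holds for coherent sheaves on a projective variety \cite{Ati56}.

\begin{lemm}\label{twist}
Let $\cF\neq0$ be $\alpha$-constant and let $H$ be a line bundle of degree $d\neq0$ on the fibres of $p_\alpha$. Then $\cF\otimes H$ is not $\alpha$-constant.
\end{lemm}

\begin{proof}
An $\alpha$-constant sheaf is free on every fibre of $p_\alpha$. On a fibre contained in the support of $\cF$, the sheaf $\cF\otimes H$ restricts to $\cO_{\p^1}(d)^{\oplus r}$ with $r>0$.
\end{proof}

\subsection{Passing through Bott--Samelson varieties}

For a coherent sheaf $\cG$ on $\cB$, set $T_\alpha\cG=p_\alpha^*p_{\alpha*}\cG$. There is an evaluation map $T_\alpha\cG\to\cG$, which is an isomorphism when $\cG$ is $\alpha$-constant. The next lemma is a form of M.~Demazure's construction \cite{Dem74}.

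\begin{lemm}\label{demazure}
Let $Q\supset B$ be a parabolic subgroup, let $p:\cB\to G/Q$ be the projection, and let $s_{\alpha_1}\cdots s_{\alpha_\ell}$ be a reduced expression of the longest element of the Weyl group of $Q$. Then the composition of evaluation maps
$$T_{\alpha_\ell}\cdots T_{\alpha_1}\cG\to\cdots\to T_{\alpha_1}\cG\to\cG$$
identifies with the evaluation map $p^*p_*\cG\to\cG$.

In particular, if $\cG$ is $\alpha$-constant for all $\alpha\notin\Sigma(Q)$, then $\cG$ comes from $G/Q$.
\end{lemm}

\begin{proof}
Consider the tower of $\p^1$-bundles
$$\mathcal Z=\{(y_0,\dots,y_\ell)\in\cB^{\ell+1}\mid p_{\alpha_i}(y_{i-1})=p_{\alpha_i}(y_i)\text{ for all }i\},$$
and let $a,b:\mathcal Z\to\cB$ be the first and last projections. By flat base change and induction on $\ell$, we have $T_{\alpha_\ell}\cdots T_{\alpha_1}\cG=b_*a^*\cG$. The map to $\cG$ is the restriction to the diagonal.

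The morphism $\theta=(a,b):\mathcal Z\to\cB\times_{G/Q}\cB$ is $G$-equivariant. Zariski locally over the first factor, it is therefore the product of the identity with the Bott--Samelson resolution $\theta_0:Z\to Q/B$. Since $\theta_0$ is birational and $Q/B$ is smooth, we have $\theta_{0*}\cO_Z=\cO_{Q/B}$. The K\"unneth formula gives $\theta_*a^*\cG=\mathrm{pr}_1^*\cG$. Thus $b_*a^*\cG=\mathrm{pr}_{2*}\mathrm{pr}_1^*\cG=p^*p_*\cG$, compatibly with the restrictions to the diagonal.

For the last assertion, the $\alpha_i$ lie outside $\Sigma(Q)$, so each map in the composition is an isomorphism.
\end{proof}

\subsection{Lowest pieces of Hodge modules}

We use M.~Saito's algebraic mixed Hodge modules, with right $\mathcal D$-modules and increasing Hodge filtration $F_\bullet$. For a smooth variety $V$, let $\cM(V)$ be the category of mixed Hodge modules $M$ on $V$ with $F_{-1}M=0$. For $M\in\cM(V)$ we set
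$$\Phi(M)=F_0M\otimes\omega_V^{-1}.$$
We need the following standard results from \cite{Sai88,Sai90}; see also \cite{Sch14}.

\begin{fact}\label{saito}
{\rm (i)} Mixed Hodge modules form an abelian category in which every object has finite length, and the functors $F_k$ are exact. Every object has a weight filtration with pure quotients, and pure objects are semisimple. In particular, $\cM(V)$ is stable under subquotients and $\Phi$ is exact.

{\rm (ii)} Let $q:V\to V'$ be projective and let $M\in\cM(V)$. Then $\mathcal H^iq_*M$ lies in $\cM(V')$, and $F_0\mathcal H^iq_*M=R^iq_*F_0M$ functorially in $M$. If $M$ is pure, so is $\mathcal H^iq_*M$.

{\rm (iii)} Let $p:V'\to V$ be smooth of relative dimension $e$. The functor $p^\dagger M=p^*M(e)[e]=p^!M[-e]$ is exact, preserves purity, and commutes with projective direct images in cartesian squares. It sends $\cM(V)$ to $\cM(V')$, and $\Phi(p^\dagger M)=p^*\Phi(M)$.

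{\rm (iv)} Let $u:U\to V$ be the complement of a simple normal crossing divisor $D$, and let $n=\dim V$. Then $u_*\Q_U(n)[n]$ lies in $\cM(V)$, and its $F_0$ is $\omega_V(D)$. It is pure if $D=0$.

{\rm (v)} External products are exact and carry the product filtration.
\end{fact}

Part (ii) is the strictness of direct images (\cite[Th\'eor\`eme 5.3.1]{Sai88} and \cite[Theorem 2.14]{Sai90}), read on the lowest step of the filtration.

\section{Canonical bundles}\label{sect-can}

\subsection{The cokernel of the evaluation map}

Call a simple object of $\cM(\cB)$ \emph{degenerate} if it is a composition factor of $p_\alpha^\dagger M'$ for some $\alpha$ and some $M'\in\cM(G/P_\alpha)$. Such an object $M$ is a composition factor of one of the pure modules $p_\alpha^\dagger\mathrm{gr}^W_iM'$, hence a direct summand of it. Therefore $\Phi(M)$ is a direct summand of $p_\alpha^*\Phi(\mathrm{gr}^W_iM')$, and so it is $\alpha$-constant.

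\begin{prop}\label{key}
Let $M\in\cM(\cB)$ and $\cF=\Phi(M)$. The cokernel of the evaluation map
$$H^0(\cB,\cF\otimes L^{-1})\otimes L\to\cF$$
is $\Phi(\overline M)$, for a quotient $\overline M$ of $M$ all of whose composition factors are degenerate.
\end{prop}

\begin{proof}
Fix a simple root $\alpha$ and write $p=p_\alpha$. Let $V=\cB\times_{G/P_\alpha}\cB$, with projections $a$ and $b$. Let $\iota:\Lambda\to V$ be the diagonal and let $u$ be the inclusion of its complement. Since $a\iota$ is the identity, we have $\iota^!a^\dagger M=M[-1]$. The localisation triangle thus gives an exact sequence
\begin{equation}\label{residue}
0\to a^\dagger M\to u_*u^*a^\dagger M\to\iota_*M\to0.
\end{equation}
Locally over the first factor, the pair $(V,\Lambda)$ is a product with $(\p^1,\infty)$. The sequence \eqref{residue} is then the external product of $M$ with
$$0\to\Q_{\p^1}(1)[1]\to u_*\Q_{\mathbb A^1}(1)[1]\to\Q_\infty\to0.$$
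By Fact \ref{saito}(iv) and (v), the middle term of \eqref{residue} lies in $\cM(V)$. Its $F_0$ is $a^*\cF\otimes\omega_V(\Lambda)$, which maps to $\iota_*F_0M$ by the residue.

We claim that
\begin{equation}\label{diagonal}
\omega_b(\Lambda)\simeq a^*L^{-1}\otimes b^*L,
\end{equation}
where $\omega_b=\omega_V\otimes b^*\omega_\cB^{-1}$. Both sides have bidegree $(-1,1)$ on the fibres $\p^1\times\p^1$ of $V\to G/P_\alpha$, so they differ by a line bundle from $G/P_\alpha$. Both are trivial on $\Lambda$, and $p^*$ is injective on Picard groups. This proves the claim.

Set $J_\alpha M=\mathcal H^0b_*(u_*u^*a^\dagger M)$. By Fact \ref{saito}(ii), this is an object of $\cM(\cB)$, and \eqref{diagonal} gives
$$\Phi(J_\alpha M)=b_*(a^*\cF\otimes\omega_b(\Lambda))=T_\alpha(\cF\otimes L^{-1})\otimes L.$$
Applying $b_*$ to \eqref{residue}, we obtain an exact sequence
$$J_\alpha M\to M\to\mathcal H^1b_*a^\dagger M=p^\dagger\mathcal H^1p_*M.$$
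The cokernel of $J_\alpha M\to M$ therefore has only degenerate composition factors. Moreover, the map $\Phi(J_\alpha M)\to\cF$ is the restriction to $\Lambda$. In other words, it is the evaluation map of $T_\alpha$ twisted by $L$.

Now let $s_{\alpha_1}\cdots s_{\alpha_\ell}$ be a reduced expression of the longest element of the Weyl group of $G$. Set $M_0=M$ and $M_i=J_{\alpha_i}M_{i-1}$, and let $\overline M$ be the cokernel of $M_\ell\to M$. It is filtered by quotients of the cokernels of the maps $M_i\to M_{i-1}$, so its composition factors are degenerate. By Lemma \ref{demazure} with $Q=G$, the map $\Phi(M_\ell)\to\cF$ is the evaluation map of the statement. We conclude by the exactness of $\Phi$.
\end{proof}

\begin{coro}\label{dichotomy}
Let $M\in\cM(\cB)$ and let $\cF$ be a direct summand of $\Phi(M)$.

{\rm (i)} If $M$ is pure and $\cF$ is indecomposable, then $\cF$ is $\alpha$-constant for some $\alpha$, or $\cF\otimes L^{-1}$ is globally generated.

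{\rm (ii)} If, for every $\alpha$, all maps from $\cF$ to $\alpha$-constant sheaves vanish, then $\cF\otimes L^{-1}$ is globally generated.
\end{coro}

\begin{proof}
(i) By semisimplicity and the Krull--Schmidt theorem, we may assume that $M$ is simple. If $M$ is degenerate, we are in the first case. Otherwise $\overline M=0$, and we are in the second case.

(ii) The cokernel $\cC$ of $H^0(\cB,\cF\otimes L^{-1})\otimes L\to\cF$ is a direct summand of $\Phi(\overline M)$. A composition series of $\overline M$ gives a filtration $0=\cC_0\subset\cdots\subset\cC_k=\Phi(\overline M)$ in which each quotient is $\alpha$-constant for some $\alpha$. Suppose that $\cC\neq0$, and take $i$ minimal such that $\cC\subset\cC_i$. Then $\cF\to\cC\to\cC_i/\cC_{i-1}$ is non-zero, a contradiction.
\end{proof}

\subsection{Adjoint bundles}

We call a sheaf on $Y$ \emph{geometric} if it is a direct summand of some $R^jf_*\omega_{X/Y}$, with $X$ smooth, projective and equidimensional but possibly disconnected. By Fact \ref{saito}(ii) and (iv), a geometric sheaf is a direct summand of $\Phi(M)$ for a pure $M\in\cM(Y)$. Its pull-back to $\cB$ is geometric by flat base change.

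We shall use Koll\'ar's vanishing theorem in the following form, due to F.~Ambro and O.~Fujino \cite[Theorem 6.3]{Fuj11}. An \emph{snc boundary} is a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1]$.

\begin{fact}\label{vanishing}
Let $f:X\to V$ and $p:V\to V'$ be projective morphisms with $X$ smooth. Let $N$ be a Cartier divisor with $N\sim_\Q K_X+\Delta+f^*A$, where $\Delta$ is an snc boundary and $A$ is a $p$-ample $\Q$-divisor. Then $R^ip_*R^jf_*\cO_X(N)=0$ for $i>0$ and all $j$.
\end{fact}

\begin{lemm}\label{adjoint}
Let $f:X\to Y$ be a morphism with $X$ smooth and projective. Let $N$ be a Cartier divisor such that
$$N\sim_\Q K_{X/Y}+\Delta+f^*A,\qquad A=\sum_{\alpha\in\Sigma(P)}a_\alpha L_\alpha,$$
where $\Delta$ is an snc boundary and the $a_\alpha$ are non-negative rational numbers. Set $\cF=R^jf_*\cO_X(N)$.

{\rm (i)} The sheaf $\cF$ is a direct summand of $\Phi(M)$ for some $M\in\cM(Y)$. If $\lfloor\Delta\rfloor=0$, it is geometric.

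{\rm (ii)} If $a_\alpha>0$, the pull-back of $\cF$ to $\cB$ has no non-zero map to an $\alpha$-constant sheaf.
\end{lemm}

\begin{proof}
(i) The divisor $f^*A$ is semiample. Adding to $\Delta$ a small multiple of a general member of a multiple of $f^*A$, we may assume that $A=0$ without changing $D=\lfloor\Delta\rfloor$. Set $\Delta'=\Delta-D$ and $H=\cO_X(N-K_{X/Y}-D)$, and choose $k\geq2$ such that $H^k\simeq\cO_X(k\Delta')$.

Let $\pi:X'\to X$ be the associated normalised cyclic covering. It has rational singularities, and $H^{-1}$ is a direct summand of $\pi_*\cO_{X'}$ because $\lfloor\Delta'\rfloor=0$ (see \cite[\S3]{EV92}). By duality, $\omega_X\otimes H$ is a direct summand of $\pi_*\omega_{X'}$.

Let $X''\to X'$ be a projective resolution which is functorial for smooth morphisms \cite[Chapter 3]{Kol07}, and let $\tau:X''\to X$ be the composition. \'Etale locally, $X$ is a product $X_1\times X_2$, with $\Delta'$ and $\pi$ coming from $X_1$ and $D$ coming from $X_2$. By functoriality $\tau$ also comes from $X_1$, so $D''=\tau^*D$ is a reduced simple normal crossing divisor. We have
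$$R\tau_*\omega_{X''}(D'')=\pi_*\omega_{X'}\otimes\cO_X(D).$$
Hence $\cF$ is a direct summand of $R^j(f\tau)_*\omega_{X''/Y}(D'')$. The result follows from Fact \ref{saito}(ii) and (iv).

(ii) After base change we may assume that $Y=\cB$. The divisor $A$ is $p_\alpha$-ample, so Fact \ref{vanishing} gives $R^1p_{\alpha*}(\cF\otimes\omega_{p_\alpha})=0$. For any coherent sheaf $\cG$ on $G/P_\alpha$, relative duality yields
$$\mathrm{Hom}(\cF,p_\alpha^*\cG)=\mathrm{Hom}(R^1p_{\alpha*}(\cF\otimes\omega_{p_\alpha}),\cG)=0.$$
\end{proof}

\subsection{Decomposition of geometric sheaves}

\begin{proof}[Proof of Theorem \ref{canonical}]
Let $\cF\neq0$ be an indecomposable geometric sheaf on $Y$. Its pull-back $\cF'$ to $\cB$ is geometric and indecomposable. Let $I$ be the set of simple roots $\alpha$ for which $\cF'$ is $\alpha$-constant, and let $Q$ be the parabolic subgroup such that $\Sigma(Q)$ is the complement of $I$. Since $\cF'$ comes from $Y$, we have $Q\supset P$. By Lemma \ref{demazure}, the sheaf $\cF'$ comes from $G/Q$, and hence so does $\cF$. It remains to show that $\cF'\otimes L_Q^{-1}$ is globally generated.

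Set $H=\bigotimes_{\alpha\in I}L_\alpha$, so that $L=H\otimes L_Q$. The sheaf $\cF'\otimes H$ is indecomposable. It is geometric by Lemma \ref{adjoint}(i), applied with $\Delta=0$ and $A=H$.

We check that $\cF'\otimes H$ is not $\alpha$-constant for any $\alpha$. For $\alpha\in I$, this is Lemma \ref{twist}. For $\alpha\notin I$, it holds because $H$ is $\alpha$-constant and $\cF'$ is not. Corollary \ref{dichotomy}(i) now shows that $\cF'\otimes H\otimes L^{-1}=\cF'\otimes L_Q^{-1}$ is globally generated.
\end{proof}

\section{Pluricanonical bundles}\label{sect-pluri}

We now prove Theorem \ref{main}, keeping its notation. The zero sheaf is of every type, so we only consider integers $m$ with $\cF_m\neq0$.

\subsection{From pluricanonical to adjoint bundles}

The first part of the next lemma is Viehweg's covering trick \cite{Vie83}, in the form used in \cite{PS14}. The second part is a perturbation of it, in the spirit of \cite{EV90}.

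\begin{lemm}\label{viehweg}
{\rm (i)} Let $H$ be a line bundle on $Y$ such that $\cF_m\otimes H$ is globally generated. There are a resolution $\widetilde X\to X$, with induced map $\tilde f$ to $Y$, an snc boundary $\Delta'$ and a Cartier divisor $N$ on $\widetilde X$ such that
$$\tilde f_*\cO_{\widetilde X}(N)=\cF_m\otimes H\quad\text{and}\quad N\sim_\Q K_{\widetilde X/Y}+\Delta'+\frac1m\tilde f^*H.$$
If $(X,\Delta)$ is klt, we may take $\lfloor\Delta'\rfloor=0$.

{\rm (ii)} Assume that $(X,\Delta)$ is klt, that $m\geq2$ and that $\cF_m$ is globally generated. Assume also that $K_{X/Y}+\Delta\sim_\Q R+f^*A$ for $\Q$-divisors $R\geq0$ and $A$. Then there are $\widetilde X$, $\Delta'$ and $N$ as above, and a rational number $\varepsilon>0$, such that
$$\tilde f_*\cO_{\widetilde X}(N)=\cF_m\quad\text{and}\quad N\sim_\Q K_{\widetilde X/Y}+\Delta'+\varepsilon\tilde f^*A.$$
\end{lemm}

\begin{proof}
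Let $\mathfrak b$ be the non-zero ideal defined by the image of $f^*\cF_m\to\cO_X(m(K_{X/Y}+\Delta))$. Let $\sigma:\widetilde X\to X$ be a log resolution of $\Delta$ and $\mathfrak b$, and also of $R$ in case (ii). Write
$$K_{\widetilde X}+\widetilde\Delta=\sigma^*(K_X+\Delta)+\Gamma,$$
with $\widetilde\Delta$ and $\Gamma$ effective and without common component. The divisor $\Gamma$ is exceptional, and $m\widetilde\Delta$ and $m\Gamma$ are integral. Replacing $(X,\Delta,R)$ by $(\widetilde X,\widetilde\Delta,\sigma^*R+\Gamma)$ changes neither $\cF_m$ nor the hypotheses.

We may therefore assume that $X$ is smooth and that the image of $f^*\cF_m$ is $\cO_X(m(K_{X/Y}+\Delta)-E)$ for an effective divisor $E$. We may also assume that $\Delta+E$, and $\Delta+E+R$ in case (ii), has simple normal crossing support. By the definition of $E$, for every integral divisor $E'$ with $0\leq E'\leq E$ we have
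\begin{equation}\label{same}
f_*\cO_X(m(K_{X/Y}+\Delta)-E')=\cF_m.
\end{equation}
Set $H=\cO_Y$ in case (ii). In both cases, the linear system $|m(K_{X/Y}+\Delta)-E+f^*H|$ is base point free. Let $D$ be a general member. It is smooth, has no component in common with the previous divisors, and meets them with simple normal crossings.

(i) Set $\Theta=\Delta+\frac{m-1}{m}(D+E)$, and let $E'$ be the part of $\lfloor\Theta\rfloor$ supported on $E$. Along a component of $E$ of multiplicity $e\geq1$, the coefficient of $\Theta$ is at most $1+\frac{m-1}{m}e<e+1$. Hence $0\leq E'\leq E$. The divisor $\Delta'=\Theta-E'$ is an snc boundary, with $\lfloor\Delta'\rfloor=0$ in the klt case. Set
$$N=m(K_{X/Y}+\Delta)+f^*H-E'.$$
The first required formula is \eqref{same}. The second follows from
$$\frac{m-1}{m}(D+E)\sim_\Q(m-1)(K_{X/Y}+\Delta)+\frac{m-1}{m}f^*H.$$

(ii) For a small rational number $\eta>0$, set
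$$\Theta=\Delta+(m-1)\Big(\frac{1-\eta}{m}(D+E)+\eta R\Big).$$
The coefficients of $\Delta$ are less than one, so $0\leq\lfloor\Theta\rfloor\leq E$ for $\eta$ small enough. We also have
$$\Theta\sim_\Q\Delta+(m-1)(K_{X/Y}+\Delta)-(m-1)\eta f^*A.$$
By \eqref{same}, we may take $N=m(K_{X/Y}+\Delta)-\lfloor\Theta\rfloor$, $\Delta'=\Theta-\lfloor\Theta\rfloor$ and $\varepsilon=(m-1)\eta$.
\end{proof}

\subsection{Global generation}

\begin{prop}\label{generation}
The sheaf $\cF_m$ is globally generated. If $(X,\Delta)$ is klt, it is geometric.
\end{prop}

\begin{proof}
The smooth base change $\cB\to Y$ preserves log canonicity and replaces $\cF_m$ by its pull-back. For the first assertion we may thus assume that $Y=\cB$.

Let $t\geq0$ be the smallest integer such that $\cF_m\otimes L^t$ is globally generated, and suppose that $t\geq1$. By Lemma \ref{viehweg}(i), the sheaf $\cF_m\otimes L^t$ satisfies the hypotheses of Lemma \ref{adjoint} with $A=\frac tmL$. All the coefficients $a_\alpha$ of $A$ are positive. By that lemma and Corollary \ref{dichotomy}(ii), the sheaf $\cF_m\otimes L^{t-1}$ is globally generated. This contradicts the choice of $t$, so $t=0$.

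For the second assertion, we return to an arbitrary $Y$ and apply Lemma \ref{viehweg}(i) with $H=\cO_Y$, followed by Lemma \ref{adjoint}(i).
\end{proof}

This proves part (i) of Theorem \ref{main}. Together with Theorem \ref{canonical}, it also proves part (ii).

\subsection{The parabolic subgroup of a morphism}

Assume that $(X,\Delta)$ is klt. Let $\Sigma(f)$ be the set of $\alpha\in\Sigma(P)$ such that, for some rational $\varepsilon>0$, the divisor $K_{X/Y}+\Delta-\varepsilon f^*L_\alpha$ is $\Q$-linearly equivalent to an effective $\Q$-divisor. Let $Q(f)\supset P$ be the parabolic subgroup with $\Sigma(Q(f))=\Sigma(f)$. It does not depend on $m$, so the next result completes the proof of Theorem \ref{main}.

\begin{prop}
For $m\geq2$, the sheaf $\cF_m$ is of type $Q(f)$.
\end{prop}

\begin{proof}
Let $\cF\neq0$ be an indecomposable direct summand of $\cF_m$. By Proposition \ref{generation} and Theorem \ref{canonical}, it is of type $Q$ for some $Q$. We show that $\Sigma(Q)=\Sigma(f)$.

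Let $\alpha\in\Sigma(Q)$. The sheaf $\cF\otimes L_\alpha^{-1}$ is non-zero and globally generated. Hence $\cF_m\otimes L_\alpha^{-1}$ has a non-zero section, and so does $\cO_X(m(K_{X/Y}+\Delta)-f^*L_\alpha)$. Thus $\alpha\in\Sigma(f)$.

Conversely, let $\alpha\in\Sigma(f)$. We apply Lemma \ref{viehweg}(ii) with $A$ a positive multiple of $L_\alpha$. By Lemma \ref{adjoint}(ii), the pull-back of $\cF_m$ to $\cB$ has no non-zero $\alpha$-constant quotient. In particular the pull-back of $\cF$ is not $\alpha$-constant. Since $\cF$ comes from $G/Q$, we get $\alpha\in\Sigma(Q)$.
\end{proof}

\section{Fibrations, subvarieties and coverings}\label{sect-app}

Over a rational homogeneous base, relative base point freeness implies absolute base point freeness, with no loss in $m$.

\begin{coro}
In the setting of Theorem \ref{main}, assume that $m(K_X+\Delta)$ is base point free over $Y$. Then $m(K_{X/Y}+\Delta)$ is base point free. If $(X,\Delta)$ is klt and $m\geq2$, then so is $m(K_{X/Y}+\Delta)-f^*L_{Q(f)}$.
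\end{coro}

\begin{proof}
The two line bundles are quotients of $f^*\cF_m$ and of $f^*(\cF_m\otimes L_{Q(f)}^{-1})$ respectively.
\end{proof}

We next take $f$ to be a closed embedding.

\begin{coro}
Let $Z\subset Y$ be a smooth irreducible closed subvariety which is not a union of fibres of $p_Q$ for any $Q\supsetneq P$. Then $\det N_{Z/Y}\otimes L_P^{-1}$ is globally generated. In particular, the Gauss map sending $z\in Z$ to the quotient $\mathrm{Lie}(G)\to N_{Z/Y,z}$ is finite.
\end{coro}

\begin{proof}
The sheaf $\omega_{Z/Y}=\det N_{Z/Y}$ is indecomposable, so it is of type $Q$ for some $Q$ by Theorem \ref{canonical}. Its support $Z$ is then a union of fibres of $p_Q$, which forces $Q=P$. The Gauss map pulls the Pl\"ucker line bundle back to $\det N_{Z/Y}$, which is ample.
\end{proof}

Finally, we record what Theorem \ref{canonical} says about the coverings studied in \cite{Laz80,Man97,KM99,Pre26}. Let $f:X\to Y$ be finite and surjective, of degree at least two, with $X$ smooth and connected. Write $f_*\cO_X=\cO_Y\oplus\cE^\vee$, so that $f_*\omega_{X/Y}=\cO_Y\oplus\cE$.

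\begin{coro}
The following conditions are equivalent.

{\rm (a)} The bundle $\cE\otimes L_P^{-1}$ is globally generated.

{\rm (b)} The bundle $\cE$ is ample.

{\rm (c)} For every $Q\supsetneq P$, the morphism $X\to G/Q$ has connected fibres.
\end{coro}

\begin{proof}
Clearly (a) implies (b). By Stein factorisation, (c) means that $p_{Q*}\cE^\vee=0$ for all $Q\supsetneq P$. This holds if $\cE$ is ample, since $\cE^\vee$ then has no section on any fibre of $p_Q$. If (c) holds, no non-zero summand of $\cE$ comes from $G/Q$ with $Q\supsetneq P$. By Theorem \ref{canonical}, the bundle $\cE$ is then of type $P$, which is (a).
\end{proof}

\end{document}
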